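\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathsf}
\newcommand{\Cat}{\cc{C}at}
\newcommand{\Hom}{\cc{H}om}
\newcommand{\Pro}{\cc{P}ro}
\newcommand{\Ind}{\cc{I}nd}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\coLim}[1]{\underset{#1}{\underrightarrow{\ff{Lim}}}\;}
\newcommand{\Bsq}{\ff{B}^{\square}}

\begin{document}

\title{The exact range of the theory of 2-pro-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

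\begin{abstract}
Descotte and Dubuc proved that the small 2-cofiltered diagrams in a 2-category $\cc{C}$ form the free completion of $\cc{C}$ under 2-cofiltered pseudolimits. We determine how far this theorem extends. Call a 2-category \emph{confluent} if every span in it can be completed to a square containing a 2-cell, not necessarily invertible. We prove that the theorem remains true when this single axiom replaces the three axioms of 2-filteredness. We then prove that nothing weaker will do: every class of index 2-categories for which the theorem holds consists of confluent 2-categories. In particular, and in contrast with dimension one, an iterated pseudocolimit of representable 2-functors need not be equivalent to any conical pseudocolimit of representable 2-functors.
\end{abstract}

\maketitle

{\bf Introduction.}
In \cite{DD}, Descotte and Dubuc define a 2-pro-object of a 2-category $\cc{C}$ to be a 2-functor $\cc{I}^{op}\to\cc{C}$, with $\cc{I}$ small and 2-filtered. They prove that the 2-category of 2-pro-objects has 2-cofiltered pseudolimits, and that it is obtained from $\cc{C}$ by adding these freely \cite[2.3.3, 2.4.6]{DD}. Their definition makes sense when $\cc{I}$ ranges over any class $\Phi$ of small 2-categories containing the terminal one. It gives a 2-category $\Pro_\Phi(\cc{C})$ and an embedding $c:\cc{C}\to\Pro_\Phi(\cc{C})$. For which $\Phi$ is their theorem true?

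We call $\cc{I}$ \emph{confluent} if for any arrows $u:i\to j$ and $v:i\to k$ there are arrows $p:j\to n$, $q:k\to n$ and a 2-cell $pu\Rightarrow qv$. A \emph{$\Phi$-pseudolimit} is a pseudolimit of a 2-functor defined on $\cc{J}^{op}$, with $\cc{J}\in\Phi$. Our result is the following.

\begin{maintheorem} $ $
\begin{enumerate}
\item Let $\Phi$ be the class of small confluent 2-categories. For every $\cc{C}$, the 2-category $\Pro_\Phi(\cc{C})$ has $\Phi$-pseudolimits. For every $\cc{E}$ with $\Phi$-pseudolimits,
$$c^*:\Hom(\Pro_\Phi(\cc{C}),\cc{E})_+\longrightarrow\Hom(\cc{C},\cc{E})$$
is a 2-equivalence, where $+$ selects the 2-functors preserving $\Phi$-pseudolimits.
\item Conversely, let $\Phi$ be any class of small 2-categories containing the terminal one. If $\Pro_\Phi(\cc{C})$ has $\Phi$-pseudolimits for every $\cc{C}$, then every member of $\Phi$ is confluent.
\end{enumerate}
\end{maintheorem}

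So there is a largest class for which the theory works, and it is not the class of all small 2-categories. For ordinary categories no restriction is needed, since every presheaf is a colimit of representables. Rezk \cite{R} gives the corresponding description of free colimit completions of $\infty$-categories, and Stubbe \cite{S} shows that conical presheaves form a saturated class for enrichment in a quantaloid. Part (2) shows that 2-categories behave differently.

The work following \cite{DD} that is closest to ours keeps a filteredness hypothesis. Descotte \cite{D} develops cofinality and reindexing for 2-pro-objects. Descotte, Dubuc and Szyld \cite{DDS} identify the flat pseudofunctors with the $\sigma$-filtered $\sigma$-bicolimits of representables, and Di Liberti and Osmond \cite{DO} reduce these to 2-filtered bicolimits. Pseudocolimits of categories are computed by fractions in \cite{DS} for pre-2-filtered indices, and in \cite{BPS} for pseudofiltered ones. Confluence itself is the axiom WF1 of Dubuc and Street \cite{DS}, one of three axioms which together characterize pre-2-filtered 2-categories. Alone, it does not give commutation with bipullbacks (\ref{examples}), so the methods based on flatness are not available.

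Section 1 recalls pseudocolimits and proves the one fact about confluence that we need, which is that every morphism in the pseudocolimit is a single fraction. Section 2 proves part (1). We use the index 2-category that \cite{DD} adapts from Artin and Mazur \cite{AM}. We show that it computes the pseudolimit when the inner indices are confluent, with no hypothesis at all on the outer index (Theorem \ref{closure}). Section 3 proves part (2), in a stronger form where isomorphisms are relaxed to equivalences (Theorem \ref{necessity}).

\vspace{1ex}

{\bf Notation.} All 2-categories and 2-functors are strict, and 2-categories are locally small, with the exception of 2-functor 2-categories. Horizontal composition is juxtaposition and vertical composition is $\circ$, the former binding more tightly. The dual $\cc{C}^{op}$ reverses arrows only. $\Hom(\cc{C},\cc{E})$ consists of 2-functors, 2-natural transformations and modifications. Pseudolimits and pseudocolimits are conical, and are defined by isomorphisms of categories as in \cite{DD}. To avoid repeated dualization we give all proofs for pseudocolimits.

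\section{Preliminaries on pseudocolimits}

\subsection{Basic theory} $ $

\begin{para} {\bf Pseudocones.}
A \emph{pseudocone} for a 2-functor $\ff{K}:\cc{I}\to\cc{E}$ with vertex $\ff{Z}$ consists of arrows $h_i:\ff{K}_i\to\ff{Z}$ and, for $u:i\to j$, invertible 2-cells $h_u:h_i\Rightarrow h_j\ff{K}_u$, such that
\begin{itemize}
\item[PC0:] $h_{id}=id$,
\item[PC1:] $h_{vu}=h_v\ff{K}_u\circ h_u$,
\item[PC2:] $h_{v}=h_j\ff{K}_\gamma\circ h_u$ for each $\gamma:u\Rightarrow v$.
\end{itemize}
A morphism $h\to h'$ is a family of 2-cells $\mu_i:h_i\Rightarrow h'_i$ such that
\begin{itemize}
\item[PCM:] $h'_u\circ\mu_i=\mu_j\ff{K}_u\circ h_u$.
\end{itemize}
The \emph{pseudocolimit} $\coLim{i}\ff{K}_i$ represents the category of pseudocones.
\end{para}

\begin{para} \label{incat} {\bf Pseudocolimits of categories.}
Let $\cc{I}$ be small and $\ff{K}:\cc{I}\to\Cat$. Write $ux$ for $\ff{K}_u(x)$. The pseudocolimit has as objects the pairs $(i,x)$ with $x\in\ff{K}_i$. It is presented by morphisms $\lambda_i(\xi):(i,x)\to(i,x')$, for $\xi:x\to x'$ in $\ff{K}_i$, and isomorphisms $\lambda_{u,x}:(i,x)\to(j,ux)$, for $u:i\to j$. The relations say that the $\lambda_i$ are functors, the $\lambda_u$ are natural, and PC0--PC2 hold. In particular
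\begin{equation}\label{conjugate}
\lambda_i(\xi)\ \text{ is invertible if and only if }\ \lambda_j(u\xi)\ \text{ is.}
\end{equation}
Since $\Cat$ is cartesian closed, pseudocolimits commute with $\ff{Z}\times-$ for any category $\ff{Z}$.
\end{para}

\begin{para} \label{presheaves} {\bf Presheaves.}
A \emph{presheaf} on $\cc{A}$ is an object of $\widehat{\cc{A}}=\Hom(\cc{A}^{op},\Cat)$. Pseudocolimits of presheaves are computed pointwise \cite[1.2.4]{DD}. Following the Yoneda lemma, we write the action of $\cc{A}$ on a presheaf on the right: $xf$, $\xi f$ and $x\theta$, for an object $x$, a morphism $\xi$, an arrow $f$ of $\cc{A}$ and a 2-cell $\theta$ of $\cc{A}$. Arrows and 2-cells of $\widehat{\cc{A}}$ are applied on the left.

For $\ff{X}:\cc{I}\to\cc{A}$ with $\cc{I}$ small, put
$$\ff{LX}=\coLim{i\in\cc{I}}\cc{A}(-,\ff{X}_i).$$
This presheaf has \emph{generic objects} $x_i=(i,id)\in\ff{LX}(\ff{X}_i)$, and isomorphisms $\lambda_u:x_i\to x_j\ff{X}_u$. The objects of $\ff{LX}(\ff{A})$ are the $x_if$, and its morphisms are generated by the $x_i\theta$ and the $(\lambda_uf)^{\pm1}$. An arrow $\ff{LX}\to\ff{G}$ amounts to objects $h_i\in\ff{G}(\ff{X}_i)$ and isomorphisms $h_u:h_i\to h_j\ff{X}_u$ satisfying PC0--PC2. A 2-cell between two such arrows amounts to a family of morphisms satisfying PCM.

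For a small $\cc{B}$ let $\ff{T}_{\cc{B}}=\ff{L}(id_{\cc{B}})$. \emph{Each category $\ff{T}_{\cc{B}}(l)$ is equivalent to the terminal one.} Indeed, by the pseudo Yoneda lemma, evaluation at $id_l$ is an equivalence from the category of pseudocones for $\cc{B}(l,-)$ with vertex $\ff{Z}$ to $\ff{Z}$.
\end{para}

\subsection{Confluent 2-categories} $ $

\begin{definition}
An ordered pair $(u,v)$ of arrows with a common domain is \emph{bad} if there is no 2-cell $pu\Rightarrow qv$, for any arrows $p$ and $q$. A 2-category is \emph{confluent} if it has no bad pair. $\Conf$ is the class of small confluent 2-categories.
\end{definition}

\begin{para} \label{examples} {\bf Examples.}
A category is confluent exactly when it has the amalgamation property. The 2-filtered and the pre-2-filtered 2-categories are confluent, and so are the 2-groupoids. The free monoid on $a,b$, ordered by deletion of letters, is a one-object 2-category. It is confluent because $u\le uv$. The span $(a,b)$ has no square with an invertible 2-cell, so this 2-category is not pre-2-filtered. The generic span, the generic parallel pair and the generic 2-cell are not confluent.

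The 2-category with one object, one arrow and 2-cells $\mathbb{Z}$ is confluent. A diagram of this shape in $\Cat$ is a category with an automorphism of its identity functor, and the pseudocolimit forces this automorphism to be the identity. Let $\ff{K}$ be the group $\mathbb{Z}$ with its generator. Then $\ff{K}$ and the terminal diagram have terminal pseudocolimit, while $\ff{K}\times\ff{K}$ has pseudocolimit $\mathbb{Z}$. Thus confluent pseudocolimits need not commute with bipullbacks.
\end{para}

The computation in the next proof is the composition of premorphisms of \cite{DS}. The point is that it never inverts the 2-cell.

\begin{lemma}\label{fractions}
Let $\cc{I}\in\Conf$ and $\ff{K}:\cc{I}\to\Cat$. Every morphism $(i,x)\to(j,y)$ in the pseudocolimit has the form
$$[u,\xi,v]=\lambda_{v,y}^{-1}\circ\lambda_k(\xi)\circ\lambda_{u,x},$$
with $u:i\to k$, $v:j\to k$, and $\xi:ux\to vy$ in $\ff{K}_k$.
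\end{lemma}

\begin{proof}
The generators, and the inverses of the $\lambda_{u,x}$, have this form. Consider $[u,\xi,v]:(i,x)\to(j,y)$ followed by $[u',\xi',v']$. Choose a 2-cell $\gamma:pv\Rightarrow qu'$, and let $n$ be the codomain of $p$ and $q$. By PC1 and PC2,
$$\lambda_{u',y}\circ\lambda_{v,y}^{-1}=\lambda_{q,u'y}^{-1}\circ\lambda_n(\gamma y)\circ\lambda_{p,vy}.$$
By naturality of $\lambda_p$ and $\lambda_q$, the composite is $[pu,\;q\xi'\circ\gamma y\circ p\xi,\;qv']$.
\end{proof}

\subsection{Further results} $ $

The two lemmas below are used only in Section 3. A functor is a \emph{Morita equivalence} if it is fully faithful and every object of its codomain is a retract of an object in its image. A 2-natural transformation between $\Cat$-valued 2-functors is a Morita equivalence if its components are. Morita equivalences are closed under composition.

\begin{lemma}\label{morita} $ $
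\begin{enumerate}
\item If $\ff{e}$ is a Morita equivalence and $\ff{q}\ff{e}$ is fully faithful, then $\ff{q}$ is fully faithful.
\item A Morita equivalence $\ff{e}:\ff{K}'\Rightarrow\ff{K}$ between 2-functors $\cc{I}\to\Cat$ induces a Morita equivalence between their pseudocolimits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each map induced by $\ff{q}$ on a hom set is a retract of one between objects in the image of $\ff{e}$, and the latter is bijective.

(2) The condition on retracts is clear. Idempotents split in $\ff{Set}$, so each restriction functor $[\ff{K}_i,\ff{Set}]\to[\ff{K}'_i,\ff{Set}]$ is an equivalence. A pseudolimit of equivalences is an equivalence. Hence restriction of $\ff{Set}$-valued functors along the induced functor is an equivalence, and so is its left adjoint. On representables this left adjoint is the opposite of the induced functor, which is therefore fully faithful.
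\end{proof}

\begin{lemma}\label{transport}
Let $\overline{\ff{D}}:\cc{J}\to\widehat{\cc{A}}$ be a 2-functor, and let $\ff{e}^j:\ff{D}^j\to\overline{\ff{D}}{}^j$ be pointwise fully faithful arrows of $\widehat{\cc{A}}$. Suppose that for each $a:j\to j'$ we have functions $\ff{D}^a$ from the objects of $\ff{D}^j(\ff{A})$ to those of $\ff{D}^{j'}(\ff{A})$. Suppose that these are natural in $\ff{A}$, functorial in $a$, and satisfy $\ff{e}^{j'}\ff{D}^ax=\overline{\ff{D}}{}^a\ff{e}^jx$. Then they extend to a 2-functor $\ff{D}:\cc{J}\to\widehat{\cc{A}}$ for which $\ff{e}$ is 2-natural.
\end{lemma}

\begin{proof}
For a morphism $\xi$ and a 2-cell $\alpha$ of $\cc{J}$, let $\ff{D}^a\xi$ and $\ff{D}^\alpha x$ be the unique preimages of $\overline{\ff{D}}{}^a\ff{e}^j\xi$ and $\overline{\ff{D}}{}^\alpha\ff{e}^jx$. Each remaining axiom is an equation between parallel morphisms, and it holds after applying the faithful functor $\ff{e}$.
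\end{proof}

\section{Confluent pro-objects}

In this section we define pro-objects for an arbitrary class of indices, and reduce the existence of their pseudolimits to a closure property of presheaves. We then prove this property for $\Conf$ and deduce the universal property. From now on $\Phi$ is a class of small 2-categories containing the terminal one.

\subsection{Definition of the 2-category of $\Phi$-pro-objects} $ $

\begin{definition}
The objects of $\Ind_\Phi(\cc{A})$ are the 2-functors $\ff{X}:\cc{I}\to\cc{A}$ with $\cc{I}\in\Phi$, and its hom categories are $\widehat{\cc{A}}(\ff{LX},\ff{LY})$. We put
$$\Pro_\Phi(\cc{C})=\Ind_\Phi(\cc{C}^{op})^{op}.$$
In both cases $c$ denotes the embedding given by the terminal index.
\end{definition}

When $\Phi$ is the class of 2-filtered 2-categories, this is \cite[2.1.1]{DD}. By definition $\ff{L}:\Ind_\Phi(\cc{A})\to\widehat{\cc{A}}$ is 2-fully-faithful, and each $\ff{X}$ is the pseudocolimit of the $c\ff{X}_i$, with pseudocone $(x_i,\lambda_u)$.

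\begin{definition}
$\Phi$ is \emph{closed} if, for every $\cc{A}$, the presheaves isomorphic to some $\ff{LX}$ with $\ff{X}\in\Ind_\Phi(\cc{A})$ are closed in $\widehat{\cc{A}}$ under $\Phi$-pseudocolimits.
\end{definition}

\begin{proposition}\label{existence}
$\Phi$ is closed if and only if $\Ind_\Phi(\cc{A})$ has $\Phi$-pseudocolimits for every $\cc{A}$. In this case $\ff{L}$ preserves them.
\end{proposition}

\begin{proof}
If $\Phi$ is closed, the pseudocolimits exist and are preserved because $\ff{L}$ is 2-fully-faithful.

For the converse, let $\ff{D}:\cc{J}\to\Ind_\Phi(\cc{A})$ with $\cc{J}\in\Phi$, and let $\ff{H}$ be the pseudocolimit of $\ff{LD}$ in $\widehat{\cc{A}}$. Form $\cc{A}'$ by adding two objects $*_1,*_2$ to $\cc{A}$, with $\cc{A}'(\ff{A},*_k)=\ff{H}(\ff{A})$ and only identities out of $*_k$. We identify the presheaves on $\cc{A}$ with the presheaves on $\cc{A}'$ that are empty at both new objects. For such a presheaf, arrows to $\cc{A}'(-,*_k)$ are the same as arrows to $\ff{H}$.

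Let $\ff{Y}$ be the pseudocolimit of $\ff{D}$ in $\Ind_\Phi(\cc{A}')$. The pseudocone of $\ff{H}$ gives arrows from $\ff{LY}$ to $\cc{A}'(-,*_1)$ and to $\cc{A}'(-,*_2)$. The first of these presheaves is empty at $*_2$ and the second at $*_1$. So $\ff{LY}$ is empty at both, $\ff{Y}$ takes its values in $\cc{A}$, and we have an arrow $\ff{LY}\to\ff{H}$. The pseudocone of $\ff{Y}$ gives an arrow $\ff{H}\to\ff{LY}$. Both arrows commute with the pseudocones, so the two universal properties make them mutually inverse.
\end{proof}

\subsection{Pseudolimits of confluent pro-objects} $ $

Let $\cc{J}$ be any small 2-category and $\ff{D}:\cc{J}\to\widehat{\cc{A}}$ a 2-functor with $\ff{D}^j=\ff{LX}^j$, where $\ff{X}^j:\cc{I}_j\to\cc{A}$ and $\cc{I}_j\in\Conf$. We write $x^j_i$ for the generic objects of $\ff{D}^j$. The following construction is the dual of \cite[2.3.1]{DD}.

\begin{definition}
The small 2-category $\cc{K}$ has:
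\begin{enumerate}
\item as objects, the pairs $(i,j)$ with $j\in\cc{J}$ and $i\in\cc{I}_j$;
\item as arrows $(i,j)\to(i',j')$, the triples $\kappa=(a,r,\varphi)$ with $a:j\to j'$, $r:\ff{X}^j_i\to\ff{X}^{j'}_{i'}$, and $\varphi:\ff{D}^ax^j_i\to x^{j'}_{i'}r$ an isomorphism;
\item as 2-cells $(a,r,\varphi)\Rightarrow(b,s,\psi)$, the pairs of 2-cells $\alpha:a\Rightarrow b$ and $\theta:r\Rightarrow s$ such that $x^{j'}_{i'}\theta\circ\varphi=\psi\circ\ff{D}^\alpha x^j_i$.
\end{enumerate}
Arrows compose by $(a',r',\varphi')(a,r,\varphi)=(a'a,\,r'r,\,\varphi'r\circ\ff{D}^{a'}\varphi)$, and 2-cells compose componentwise. The 2-functor $\widetilde{\ff{X}}:\cc{K}\to\cc{A}$ sends the above data to $\ff{X}^j_i$, $r$ and $\theta$.
\end{definition}

We say that $\kappa$ lies \emph{over} $a$. Each $a:j\to j'$ has an arrow over it with any prescribed domain $(i,j)$: write $\ff{D}^ax^j_i=x^{j'}_{i'}r$ and take $\varphi=id$. There are also 2-functors $\iota_j:\cc{I}_j\to\cc{K}$, given by $i\mapsto(i,j)$, $u\mapsto(id,\ff{X}^j_u,\lambda_u)$ and $\gamma\mapsto(id,\ff{X}^j_\gamma)$.

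\begin{lemma}\label{lifting}
Let $\alpha:a\Rightarrow b$ be a 2-cell between arrows $j\to j'$. Let $\kappa$ and $\kappa'$ be arrows with domain $(i,j)$, over $a$ and $b$ respectively. Then there are arrows $u,v$ of $\cc{I}_{j'}$ and a 2-cell $(\alpha,\theta):(\iota_{j'}u)\,\kappa\Rightarrow(\iota_{j'}v)\,\kappa'$.
\end{lemma}

\begin{proof}
Let $\kappa=(a,r,\varphi)$ and $\kappa'=(b,s,\psi)$. By \ref{fractions} we can write
$$\psi\circ\ff{D}^\alpha x^j_i\circ\varphi^{-1}=(\lambda_vs)^{-1}\circ x^{j'}_k\theta\circ\lambda_ur .$$
This is the equation required of the 2-cell $(\alpha,\theta)$.
\end{proof}

\begin{proposition}\label{Kconfluent}
If $\cc{J}$ is confluent, so is $\cc{K}$.
\end{proposition}

\begin{proof}
Let $\kappa_1,\kappa_2$ have a common domain and lie over $a_1,a_2$. Choose a 2-cell $\alpha:b_1a_1\Rightarrow b_2a_2$, and arrows $\nu_k$ over $b_k$ that can be composed after $\kappa_k$. Now apply \ref{lifting} to $\nu_1\kappa_1$ and $\nu_2\kappa_2$.
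\end{proof}

\begin{theorem}\label{closure}
For any small $\cc{J}$ and any $\ff{D}$ as above, there is an isomorphism $\ff{L}\widetilde{\ff{X}}\cong\coLim{j\in\cc{J}}\ff{D}^j$ in $\widehat{\cc{A}}$.
\end{theorem}

\begin{proof}
We construct an isomorphism, natural in the presheaf $\ff{G}$, between the category $\widehat{\cc{A}}(\ff{L}\widetilde{\ff{X}},\ff{G})$ and the category of pseudocones for $\ff{D}$ with vertex $\ff{G}$.

\emph{1. Reformulation.} An arrow $\ff{L}\widetilde{\ff{X}}\to\ff{G}$ is a family $(h_{(i,j)},h_\kappa)$ as in \ref{presheaves}. Its restriction along $\iota_j$ determines a unique $h_j:\ff{D}^j\to\ff{G}$ such that $h_jx^j_i=h_{(i,j)}$ and $h_j\lambda_u=h_{\iota_ju}$. For $\kappa=(a,r,\varphi):(i,j)\to(i',j')$, giving $h_\kappa$ is the same as giving the isomorphism
$$\rho(\kappa)=(h_{j'}\varphi)^{-1}\circ h_\kappa:\;h_jx^j_i\longrightarrow h_{j'}\ff{D}^ax^j_i .$$
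So an arrow $\ff{L}\widetilde{\ff{X}}\to\ff{G}$ amounts to arrows $h_j$ and isomorphisms $\rho(\kappa)$ such that:
\begin{itemize}
\item[R0:] $\rho(\iota_ju)=id$;
\item[R1:] $h_{j''}\ff{D}^{a'}\varphi\circ\rho(\kappa'\kappa)=\rho(\kappa')r\circ h_{j'}\varphi\circ\rho(\kappa)$, for $\kappa'$ over $a':j'\to j''$;
\item[R2:] $\rho(\kappa')=h_{j'}\ff{D}^\alpha x^j_i\circ\rho(\kappa)$, for each 2-cell $(\alpha,\theta):\kappa\Rightarrow\kappa'$.
\end{itemize}
Here R0 says that $h_j\lambda_u=h_{\iota_ju}$, and it includes PC0. Conditions R1 and R2 are PC1 and PC2, after substituting the definition of $\rho$.

\emph{2. Objects.} Given a pseudocone $(h_j,h_a)$ for $\ff{D}$, put $\rho(\kappa)=h_ax^j_i$. Then R0 and R2 follow from PC0 and PC2. By naturality of $h_{a'}$,
\begin{equation}\label{nat}
h_{j''}\ff{D}^{a'}\varphi\circ h_{a'}\ff{D}^ax^j_i=h_{a'}x^{j'}_{i'}r\circ h_{j'}\varphi ,
\end{equation}
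and so R1 follows from PC1.

Conversely, suppose that R0--R2 hold. By R0 and R1 we have $\rho((\iota_{j'}u)\kappa)=\rho(\kappa)$. Together with \ref{lifting}, this shows that the equation R2 holds for \emph{any} $\alpha:a\Rightarrow b$ and \emph{any} $\kappa,\kappa'$ with domain $(i,j)$ over $a,b$. Taking $\alpha=id$, we see that $\rho(\kappa)$ depends only on $a$ and $i$. Call it $\rho_{a,i}$. For $u:i\to i'$ in $\cc{I}_j$, condition R1 with $\kappa=\iota_ju$ and $\kappa'$ over $a$ reads
$$h_{j'}\ff{D}^a\lambda_u\circ\rho_{a,i}=\rho_{a,i'}\ff{X}^j_u\circ h_j\lambda_u .$$
This is PCM. Hence there is a unique invertible 2-cell $h_a:h_j\Rightarrow h_{j'}\ff{D}^a$ with $h_ax^j_i=\rho_{a,i}$. The axioms for $(h_j,h_a)$ can be checked on the generic objects. There PC0 follows from R0, PC1 from R1 and \eqref{nat}, and PC2 from the extended form of R2. We have obtained a bijection on objects.

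\emph{3. Morphisms.} A family $\mu_{(i,j)}:h_{(i,j)}\to h'_{(i,j)}$ satisfies PCM for all the arrows $\iota_ju$ exactly when $\mu_{(i,j)}=\mu_jx^j_i$ for 2-cells $\mu_j:h_j\Rightarrow h'_j$, which are then unique. In that case PCM for $\kappa$ reads
$$h'_{j'}\varphi\circ h'_ax^j_i\circ\mu_jx^j_i=\mu_{j'}x^{j'}_{i'}r\circ h_{j'}\varphi\circ h_ax^j_i .$$
By naturality of $\mu_{j'}$, the right side equals $h'_{j'}\varphi\circ\mu_{j'}\ff{D}^ax^j_i\circ h_ax^j_i$. Cancelling $h'_{j'}\varphi$ leaves PCM for $a$, evaluated at $x^j_i$. Every pair $(a,i)$ comes from some $\kappa$, so we also have a bijection on morphisms. Both bijections commute with composition with arrows and 2-cells out of $\ff{G}$.
\end{proof}

\begin{corollary}\label{confclosed}
The class $\Conf$ is closed. \qed
\end{corollary}

When $\cc{J}$ and all the $\cc{I}_j$ are 2-filtered, so is $\cc{K}$ \cite[2.3.2]{DD}, and Theorem \ref{closure} specializes to \cite[2.3.3]{DD}.

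\subsection{Universal property} $ $

Once a class is known to be closed, the universal property is an instance of Kelly's description of free cocompletions \cite[Theorem 5.35]{K}. We include the short direct argument.

\begin{theorem}\label{universal}
Let $\Phi$ be closed, for example $\Phi=\Conf$, and let $\cc{E}$ have $\Phi$-pseudolimits. Then
$$c^*:\Hom(\Pro_\Phi(\cc{C}),\cc{E})_+\longrightarrow\Hom(\cc{C},\cc{E})$$
is a 2-equivalence of 2-categories.
\end{theorem}

\begin{proof}
We prove the dual statement, for $\Ind_\Phi(\cc{A})$ and a 2-category $\cc{E}$ with $\Phi$-pseudocolimits.

\emph{Essentially surjective on objects.} Given $\ff{F}:\cc{A}\to\cc{E}$, put $\widehat{\ff{F}}\ff{X}=\coLim{i}\ff{FX}_i$. Then
$$\cc{E}(\widehat{\ff{F}}\ff{X},\ff{E})\cong\widehat{\cc{A}}\big(\ff{LX},\,\cc{E}(\ff{F}-,\ff{E})\big),$$
2-naturally in $\ff{E}$. By the Yoneda lemma, $\widehat{\ff{F}}$ becomes a 2-functor for which this is also 2-natural in $\ff{X}$, and $\widehat{\ff{F}}c\cong\ff{F}$. The formula shows that $\widehat{\ff{F}}$ preserves $\Phi$-pseudocolimits, since $\ff{L}$ does.

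\emph{2-fully-faithful.} Let $\ff{G},\ff{G}'$ preserve $\Phi$-pseudocolimits, and let $\theta:\ff{G}c\Rightarrow\ff{G}'c$. A 2-natural extension of $\theta$ must satisfy
\begin{equation}\label{extension}
\theta_{\ff{X}}\,\ff{G}\xi=\ff{G}'\xi\;\theta_{\ff{A}}
\end{equation}
for every arrow or 2-cell $\xi$ from $c\ff{A}$ to $\ff{X}$. Since $\ff{GX}$ is the pseudocolimit of the $\ff{G}c\ff{X}_i$, the cases $\xi=x_i$ and $\xi=\lambda_u$ define a unique $\theta_{\ff{X}}$. They imply \eqref{extension} for all $\xi$, by the description of $\ff{LX}(\ff{A})$ in \ref{presheaves}. Now let $\zeta$ be an arrow or 2-cell from $\ff{X}$ to $\ff{Y}$. By \eqref{extension}, $\theta_{\ff{Y}}\ff{G}\zeta$ and $\ff{G}'\zeta\,\theta_{\ff{X}}$ agree after composition with the pseudocone of $\ff{GX}$, so they are equal. In the same way a modification $\mu$ extends uniquely, by $\mu_{\ff{X}}\ff{G}x_i=\ff{G}'x_i\,\mu_{\ff{X}_i}$.
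\end{proof}

Together, \ref{existence}, \ref{confclosed} and \ref{universal} prove part (1) of the theorem in the introduction.

\section{Necessity of confluence}

We now prove part (2), under the following hypothesis, which is satisfied by every closed class.

\vspace{1ex}

\noindent (H) \emph{Let $\cc{A}$ be small, and let $\ff{H}$ be obtained from representable presheaves on $\cc{A}$ by iterating $\Phi$-pseudocolimits. Then there are $\ff{Y}\in\Ind_\Phi(\cc{A})$ and an arrow $\ff{LY}\to\ff{H}$ which is pointwise an equivalence.}

\vspace{1ex}

The idea is that a bad pair lets two arrows become isomorphic in a pseudocolimit although no 2-cell between them becomes invertible. A second diagram can use such isomorphisms in its own relations, and a single index 2-category is then unable to record them. The first two subsections produce these isomorphisms. The third shows that, under (H), any product of two members of $\Phi$ can be replaced by an index that has forgotten the 2-cells and the interchange law. The last subsection derives a contradiction from this.

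\subsection{A diagram of semilattices} $ $

By a \emph{semilattice} we mean a poset with binary joins, a least element $\bot$ and a greatest element $\top\neq\bot$. Homomorphisms preserve $\vee$, $\bot$ and $\top$, and they are ordered pointwise. The initial semilattice is $\{\bot,\top\}$.

\begin{lemma}\label{semilattices}
On any small 2-category there is a 2-functor $\ff{P}$ to semilattices such that:
\begin{enumerate}
\item if $(u,v)$ is a bad pair with domain $i$, there is $t\in\ff{P}_i$ with $ut=\top$ and $vt=\bot$;
\item if $m$ is not the domain of a bad pair, then $\ff{P}_m=\{\bot,\top\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each arrow $u$ define two sets of arrows with the same domain as $u$:
$$V_u=\{w\mid (u,w)\text{ is bad}\},\qquad U_u=\{w\mid (w,w')\text{ is bad for all }w'\in V_u\}.$$
Both are closed under postcomposition, and $u\in U_u$. They are disjoint because $(w,w)$ is never bad. If there is a 2-cell $w\Rightarrow w'$ and $w'\in V_u$, then $w\in V_u$.

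Let $\ff{P}_m$ be generated by symbols $[u,w]$, where $u$ and $w$ have a common domain and $w$ has codomain $m$. The relations are
\begin{gather*}
[u,w]=\top\ \text{ for }w\in U_u,\qquad [u,w]=\bot\ \text{ for }w\in V_u,\\
[u,w]\le[u,w']\ \text{ if there is a 2-cell }w\Rightarrow w'.
\end{gather*}
Sending $[u,w]$ to $\bot$ when $w\in V_u$, and to $\top$ otherwise, respects these relations. Hence $\bot\ne\top$ in $\ff{P}_m$. The formula $r[u,w]=[u,rw]$ makes $\ff{P}$ a 2-functor, and (1) holds with $t=[u,id_i]$.

For (2) we show that an arrow $w\notin V_u$ with codomain $m$ lies in $U_u$. There is a 2-cell $pu\Rightarrow rw$. If $w\notin U_u$, there is also a 2-cell $r'w\Rightarrow qw'$ with $w'\in V_u$. The pair $(r,r')$ has domain $m$, so there is a 2-cell $sr\Rightarrow s'r'$. The composite $spu\Rightarrow srw\Rightarrow s'r'w\Rightarrow s'qw'$ contradicts $w'\in V_u$.
\end{proof}

\subsection{A 2-category of words} $ $

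In this subsection we fix a monoid $M$ with unit $1$, a small connected 2-category $\cc{I}$ that is not confluent, and a 2-functor $\ff{P}$ on $\cc{I}$ as in \ref{semilattices}.

\begin{para} {\bf Weights.}
For a semilattice $Q$, let $S(Q)$ be $M\times Q$ with $M\times\{\top\}$ collapsed to a single element $\infty$. It is a monoid under $(g,q)(g',q')=(gg',q\vee q')$, and $\infty$ is absorbing. We order it by making $\infty$ the greatest element and putting, for $q,q'\neq\top$,
$$(g,q)\le(g',q')\iff g=g'\text{ and }q\le q'.$$
Multiplication is monotone. We identify $g\in M$ with $(g,\bot)$, and note that \emph{distinct elements of $M$ are incomparable}. A homomorphism $f:Q\to Q'$ induces a monotone monoid homomorphism $f_*$ that fixes $M$ and $\infty$. If $f\le f'$, then $f_*\le f'_*$.
\end{para}

\begin{para} {\bf Words.}
A \emph{letter} over $Q$ consists of a \emph{name} in $M\times\mathbb{N}$ and a \emph{weight} in $S(Q)$. A \emph{word} is an element of the free product of $S(Q)$ with the free monoid on the letters. It has a unique expression
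$$\omega=s_0\,z_1\,s_1\cdots z_r\,s_r\qquad(r\ge0),$$
with letters $z_k$ and \emph{gaps} $s_k\in S(Q)$. Its weight $\|\omega\|\in S(Q)$ is obtained by replacing each letter by its weight and multiplying.

Let $\beta$ be an order-preserving partial bijection between the occurrences of letters in $\omega$ and those in $\omega'$. Cutting the two words at the matched occurrences gives
$$\omega=\omega_0\,y_1\,\omega_1\cdots y_k\,\omega_k,\qquad\omega'=\omega'_0\,y'_1\,\omega'_1\cdots y'_k\,\omega'_k .$$
We call $\beta$ a \emph{morphism} $\omega\to\omega'$ if, for all $p$, the letters $y_p$ and $y'_p$ have the same name, $\|y_p\|\le\|y'_p\|$, and $\|\omega_p\|\le\|\omega'_p\|$. It is \emph{total} if every occurrence in both words is matched.

Since multiplication is monotone, any restriction of a morphism is a morphism. It follows that morphisms compose as partial bijections: restrict both to the occurrences matched by both, and compose the inequalities. We obtain a category $\ff{W}(Q)$, which is strict monoidal under multiplication of words. A homomorphism $f$ acts on gaps and on weights of letters, giving a strict monoidal functor $f_*$. If $f\le f'$, the total bijections form a monoidal natural transformation $f_*\Rightarrow f'_*$.
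\end{para}

\begin{para} \label{labels} {\bf Labelled words.}
A \emph{block} with \emph{label} $g$ is a word $z_0z_1\cdots z_n$ in which every gap is $1$ and $z_0$ has the name $(g,n)$. A \emph{labelled word} is a product
$$g_0\,b_1\,g_1\cdots b_k\,g_k$$
of elements $g_p\in M$ and blocks $b_p$. This factorization is unique, because the first letter of a block says where the block ends. The \emph{label} $|\omega|\in M$ of a labelled word is obtained by replacing each block by its label and multiplying. The labelled words form a submonoid, the label is multiplicative, and both notions are preserved by each $f_*$.
\end{para}

\begin{lemma}\label{words} $ $
\begin{enumerate}
\item For any $g\in M$, every word is a retract in $\ff{W}(Q)$ of a block with label $g$.
\item Two labelled words connected by a total morphism have the same label.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\omega=s_0z_1\cdots z_rs_r$, let $b=y_0z_1y_1\cdots z_ry_r$, where $y_k$ is a letter of weight $s_k$ and $y_0$ has the name $(g,2r)$. Matching the $z_k$ gives morphisms $\omega\to b\to\omega$ whose composite is the identity.

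(2) The two words have the same sequence of names. Corresponding gaps are comparable elements of $M$, so they are equal. The label depends only on the names and the gaps.
\end{proof}

\begin{para} {\bf The 2-category $\cc{G}$.}
Let $\cc{G}$ have the same objects as $\cc{I}$, and hom categories
$$\cc{G}(m,m')=\{\text{homomorphisms }\ff{P}_m\to\ff{P}_{m'}\}\times\ff{W}(\ff{P}_{m'}).$$
Composition is $(f',\omega')(f,\omega)=(f'f,\;\omega'\cdot f'_*\omega)$, and on 2-cells it places the partial bijections side by side. Two parallel 2-cells are equal when their partial bijections are, so the axioms for 2-cells are immediate.

The formula $\ff{X}_w=(\ff{P}_w,1)$ defines a 2-functor $\ff{X}:\cc{I}\to\cc{G}$ that is the identity on objects. Put $\ff{F}=\ff{LX}$. For $s\in M\cup\{\infty\}$, the arrows $(id,s):m\to m$ form a 2-natural endomorphism of $\ff{X}$. They induce an arrow $\overline{s}:\ff{F}\to\ff{F}$, and
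\begin{equation}\label{absorb}
\overline{\infty}\;\overline{g}=\overline{\infty}\qquad\text{for all }g\in M.
\end{equation}
\end{para}

\begin{lemma}\label{gadget} $ $
\begin{enumerate}
\item The arrow $\overline{\infty}:\ff{F}\to\ff{F}$ is isomorphic to the identity.
\item Let $\theta$ be a 2-cell of $\cc{G}$ between arrows $m\to m'$. If $h\theta$ is invertible for some $h\in\ff{F}(m')$, then the partial bijection of $\theta$ is total.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f:\ff{P}_m\to\ff{P}_{m'}$, let $\eta_f:(f,1)\Rightarrow(f,\infty)$ be the 2-cell given by $1\le\infty$. The $\eta_{id}$ induce a 2-cell $id_{\ff{F}}\Rightarrow\overline{\infty}$. It suffices to show that it is invertible at each generic object, that is, that $\lambda_m(\eta_{id})$ is invertible in $\ff{F}(m)$.

Suppose first that $m'$ is the domain of a bad pair $(u,v)$, and take $t$ as in \ref{semilattices}. Then $\eta_f$ is the composite
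$$(f,1)\Rightarrow(f,(1,t))\Rightarrow(f,\infty).$$
The first 2-cell becomes an identity after composing with $\ff{X}_v$, and the second after composing with $\ff{X}_u$. By \eqref{conjugate}, $\lambda_{m'}(\eta_f)$ is invertible. This settles the case in which $m$ is the domain of a bad pair.

Otherwise $\ff{P}_m$ is initial. For each $m'$ there is then a unique $f_{m'}:\ff{P}_m\to\ff{P}_{m'}$, and $\ff{X}_w\eta_{f_{m'}}=\eta_{f_{m''}}$ for $w:m'\to m''$. We have just seen that $\lambda_{m'}(\eta_{f_{m'}})$ is invertible for some $m'$. Since $\cc{I}$ is connected, \eqref{conjugate} shows that it is invertible for all $m'$, and in particular for $m'=m$.

(2) Let $\ff{Par}$ be the category of finite ordinals and order-preserving partial bijections. Taking occurrences of letters gives functors $\cc{G}(m,m'')\to\ff{Par}$. These form a pseudocone in $m''$ with identity 2-cells, and so induce a functor $\ff{F}(m)\to\ff{Par}$. It sends $h\theta$ to an identity placed beside the partial bijection of $\theta$. The isomorphisms of $\ff{Par}$ are the total bijections.
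\end{proof}

\subsection{A threefold pseudocolimit} $ $

Let $\cc{B}=\cc{B}_1\times\cc{B}_2$ be a product of small 2-categories. Let $\Bsq$ be the category with the same objects as $\cc{B}$, generated by arrows $(w_1,l_2)$ and $(l_1,w_2)$, where $w_k$ is an arrow and $l_k$ an object of $\cc{B}_k$. The only relations are functoriality in $w_1$ for fixed $l_2$, and in $w_2$ for fixed $l_1$. No interchange law is imposed. The canonical functor $\varepsilon:\Bsq\to\cc{B}$ is surjective on arrows. We regard $\Bsq$ as a 2-category with only identity 2-cells.

\begin{proposition}\label{key}
Suppose that $\Phi$ satisfies {\rm(H)} and has a member that is not confluent. Let $\cc{B}_1,\cc{B}_2\in\Phi$. Then there are a union $\cc{N}$ of connected components of a member of $\Phi$, and 2-functors
$$\phi:\cc{N}\to\Bsq,\qquad\psi:\cc{N}\to\cc{B},$$
with $\psi=\varepsilon\phi$ on objects and arrows, that have the following property. For every $\ff{K}:\cc{B}\to\Cat$, the comparison functor
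$$\pi:\coLim{n\in\cc{N}}\ff{K}_{\psi n}\longrightarrow\coLim{l\in\cc{B}}\ff{K}_l$$
admits a functor $\sigma$ in the opposite direction with $\pi\sigma\cong id$. Moreover, each $\sigma\lambda_l$ has the form $\lambda_n\ff{K}_w$ for some $n$ and some $w:l\to\psi n$.
\end{proposition}

\begin{proof}
Let $\cc{I}^+\in\Phi$ be not confluent, and let $\cc{I}$ be a connected component of it containing a bad pair. Choose a monoid $M$ and a faithful functor $\mu:\Bsq\to M$. For example, $\Bsq$ acts faithfully on the nonempty sets $C_l$ of arrows with codomain $l$. For a large enough infinite set $\Omega$ we can identify each $C_l\times\Omega$ with $\Omega$, and take $M=\mathrm{End}(\Omega)$. Form $\cc{G}$, $\ff{X}$ and $\ff{F}$ from $M$ and $\cc{I}$.

\emph{1. The 2-category $\cc{A}$.} Put $\overline{\cc{A}}=\cc{B}\times\cc{G}$. Call an arrow $(w,f,\omega):(l,m)\to(l',m')$ \emph{admissible} if $\omega$ is labelled and there is an arrow $\alpha:l\to l'$ of $\Bsq$ with
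$$\varepsilon\alpha=w,\qquad\mu\alpha=|\omega| .$$
This $\alpha$ is unique, because $\mu$ is faithful, and we call it the \emph{lift} of the arrow. Identities and composites of admissible arrows are admissible, and the lift is functorial. Let $\cc{A}\subset\overline{\cc{A}}$ consist of all objects, the admissible arrows, and all 2-cells between these. By \ref{words}(1), the inclusions of hom categories of $\cc{A}$ in those of $\overline{\cc{A}}$ are Morita equivalences.

In what follows, a presheaf on $\cc{B}_1$, $\cc{B}_2$, $\cc{B}$ or $\cc{G}$ is regarded as a presheaf on $\overline{\cc{A}}$ or on $\cc{A}$ through the projection.

\emph{2. The presheaf $\ff{H}$.} For $l\in\cc{B}$, the 2-functor $\ff{X}^l=(l,\ff{X}-):\cc{I}\to\overline{\cc{A}}$ takes its values in $\cc{A}$. Put $\ff{D}^l=\ff{LX}^l\in\widehat{\cc{A}}$. For $\alpha:l\to l'$ in $\Bsq$, the admissible arrows $(\varepsilon\alpha,id,\mu\alpha)$ form a 2-natural transformation $\ff{X}^l\Rightarrow\ff{X}^{l'}$. These make $\ff{D}$ a functor $\Bsq\to\widehat{\cc{A}}$. Consider the composite
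$$\ff{e}^l:\ff{D}^l\longrightarrow\cc{B}(-,l)\times\ff{F}\xrightarrow{\;id\times\overline{\infty}\;}\cc{B}(-,l)\times\ff{F},$$
where the first arrow is induced by the inclusion $\cc{A}\subset\overline{\cc{A}}$. It is a Morita equivalence, by \ref{morita}(2) and \ref{gadget}(1). By \eqref{absorb},
\begin{equation}\label{enatural}
\ff{e}^{l'}\,\ff{D}^\alpha=\big(\cc{B}(-,\varepsilon\alpha)\times id_{\ff{F}}\big)\,\ff{e}^l .
\end{equation}

Fix $l_1$. By \ref{transport} and \eqref{enatural}, $l_2\mapsto\ff{D}^{(l_1,l_2)}$ extends to a 2-functor on $\cc{B}_2$ for which $\ff{e}$ is 2-natural. Let $\ff{E}^{l_1}$ be its pseudocolimit. By \ref{morita}(2) we get a Morita equivalence
$$\ff{E}^{l_1}\longrightarrow\cc{B}_1(-,l_1)\times\ff{T}_{\cc{B}_2}\times\ff{F}.$$
The objects of $\ff{E}^{l_1}$ are the pairs $(l_2,d)$ with $d$ an object of $\ff{D}^{(l_1,l_2)}$. Let an arrow $w_1$ of $\cc{B}_1$ act on them by $(l_2,d)\mapsto(l_2,\ff{D}^{(w_1,l_2)}d)$. By \eqref{enatural}, Lemma \ref{transport} applies again and makes $\ff{E}$ a 2-functor on $\cc{B}_1$. Let $\ff{H}$ be its pseudocolimit. We obtain Morita equivalences
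$$\ff{H}\longrightarrow\ff{T}_{\cc{B}_1}\times\ff{T}_{\cc{B}_2}\times\ff{F}\longrightarrow\ff{F},$$
the second by \ref{presheaves}. At each object $(l,m)$, the image of their composite contains $\overline{\infty}x_m$, which is the image of the generic object of $\ff{D}^l$ with index $m$.

\emph{3. The index $\cc{N}$.} Add an isolated object to $\cc{A}$, and extend each $\ff{X}^l$ to $\cc{I}^+$ by sending the other components to this object. The value of $\ff{LX}^l$ at the new object does not depend on $l$, so the diagrams of step 2 extend to it as constant diagrams. Thus $\ff{H}$ is the restriction to $\cc{A}$ of a threefold $\Phi$-pseudocolimit of representables. Apply (H) to the latter, and let $\cc{N}$ be the union of those components of the resulting index that are sent into $\cc{A}$. We get a 2-functor $\ff{Y}:\cc{N}\to\cc{A}$ and a pointwise equivalence $\ff{LY}\to\ff{H}$. Hence we get a Morita equivalence
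$$\ff{q}:\ff{LY}\longrightarrow\ff{F}$$
whose essential image at each $(l,m)$ contains $\overline{\infty}x_m$.

Write $\ff{Y}_n=(\psi n,m_n)$, where $\psi$ is $\ff{Y}$ followed by the projection to $\cc{B}$. For an arrow $\nu$ of $\cc{N}$, let $\phi\nu$ be the lift of $\ff{Y}_\nu$. The arrow $\ff{q}$ corresponds to a family $(h_n,h_\nu)$ with $h_n\in\ff{F}(m_n)$. If $\gamma:\nu\Rightarrow\nu'$ is a 2-cell between arrows $n\to n'$, then $h_{n'}\ff{Y}_\gamma$ is invertible by PC2. By \ref{gadget}(2) and \ref{words}(2), the words of $\ff{Y}_\nu$ and $\ff{Y}_{\nu'}$ have the same label. So $\phi\nu=\phi\nu'$, and $\phi$ is a 2-functor to $\Bsq$.

\emph{4. An arrow $\ff{T}_{\cc{B}}\to\ff{L}\psi$.} Put $\overline{\ff{L}}\ff{Y}=\coLim{n}\overline{\cc{A}}(-,\ff{Y}_n)$. The family $(h_n,h_\nu)$ also defines an arrow $\overline{\ff{q}}:\overline{\ff{L}}\ff{Y}\to\ff{F}$ of presheaves on $\overline{\cc{A}}$. At each object, $\ff{q}$ is the composite of $\overline{\ff{q}}$ with the functor $\ff{LY}\to\overline{\ff{L}}\ff{Y}$, which is a Morita equivalence by \ref{morita}(2). So $\overline{\ff{q}}$ is pointwise fully faithful, by \ref{morita}(1).

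Fix $m\in\cc{I}$ and restrict along $\cc{B}\to\overline{\cc{A}}$, $l\mapsto(l,m)$. The presheaf $\ff{F}$ becomes constant. For each $l$ choose $s_l\in\overline{\ff{L}}\ff{Y}(l,m)$ and an isomorphism $\beta_l:\overline{\ff{q}}s_l\to\overline{\infty}x_m$. For $w:l\to l'$ let $s_w:s_l\to s_{l'}w$ be the unique morphism with $\overline{\ff{q}}s_w=\beta_{l'}^{-1}\circ\beta_l$. Equations PC0--PC2 hold, since they hold after applying $\overline{\ff{q}}$. We obtain an arrow of presheaves on $\cc{B}$,
$$s:\ff{T}_{\cc{B}}\longrightarrow\overline{\ff{L}}\ff{Y}(-,m)=\coLim{n}\big(\cc{B}(-,\psi n)\times\cc{G}(m,m_n)\big)\longrightarrow\ff{L}\psi ,$$
where the last arrow is induced by the projections.

\emph{5. The functor $\sigma$.} For a category $\ff{Z}$, the pseudocones for $\ff{K}$ and for $\ff{K}\psi$ with vertex $\ff{Z}$ are the arrows to the presheaf $\Cat(\ff{K}-,\ff{Z})$ from $\ff{T}_{\cc{B}}$ and from $\ff{L}\psi$ respectively. The functor $\pi$ is induced in this way by the canonical arrow $\ff{L}\psi\to\ff{T}_{\cc{B}}$. Let $\sigma$ be induced by $s$. If $sx_l=(n,w)$, then $\sigma\lambda_l=\lambda_n\ff{K}_w$. Finally, any two objects of $\ff{T}_{\cc{B}}(l)$ are uniquely isomorphic. So the composite $\ff{T}_{\cc{B}}\to\ff{L}\psi\to\ff{T}_{\cc{B}}$ is isomorphic to the identity, and $\pi\sigma\cong id$.
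\end{proof}

\subsection{The largest class of indices} $ $

We apply Proposition \ref{key} twice. The first application uses the absence of the interchange law in $\Bsq$, and the second uses the absence of 2-cells.

\begin{lemma}\label{zigzag}
Suppose that $\Phi$ satisfies {\rm(H)} and has a member that is not confluent. Let $u:i\to j$ and $v:i\to k$ be arrows in some $\cc{J}\in\Phi$. Then there are arrows $p,q$ such that $pu$ and $qv$ are connected by a zigzag of 2-cells.
\end{lemma}

\begin{proof}
Suppose not. In the set-valued 2-functor $\pi_0\cc{J}(i,-)$, the classes of $u$ and $v$ then generate disjoint subfunctors $U$ and $V$. Let $\ff{R}$ be obtained by adding a base point $*$ and collapsing $U\cup V$ to it. The class $t$ of $id_i$ lies in neither $U$ nor $V$, so $t\ne*$.

For an arrow $w$, and $x$ in the value of $\ff{R}$ at its domain, put $\chi(w,x)=1$ if $x\neq*$ and $wx$, computed in $\pi_0\cc{J}(i,-)$, lies in $U$. Put $\chi(w,x)=0$ otherwise. Since $U$ and $V$ are disjoint subfunctors,
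$$\chi(w'w,x)=\chi(w',wx)+\chi(w,x).$$
Moreover $\chi(w,x)$ is unchanged by 2-cells in $w$. So $\chi$ defines a functor from the groupoid $\Gamma=\coLim{\cc{J}}\ff{R}$ to the group $\mathbb{Z}$. The automorphism
$$\gamma=\lambda_{v,t}^{-1}\circ\lambda_{v,*}\circ\lambda_{u,*}^{-1}\circ\lambda_{u,t}$$
of $(i,t)$ has $\chi(\gamma)=1$.

Apply \ref{key} with $\cc{B}_1=\cc{B}_2=\cc{J}$ and $\ff{K}_{(l_1,l_2)}=\ff{R}_{l_1}\times\ff{R}_{l_2}$. The pseudocolimit of a set-valued 2-functor is the groupoid reflection of its category of elements, in which arrows connected by 2-cells are identified. Both constructions preserve finite products, so the pseudocolimit of $\ff{K}$ is $\Gamma\times\Gamma$.

Let $G$ be the free group on $y_1,y_2$. On the generators of $\Bsq$ put
$$\widetilde{\chi}\big((w,l_2),(x_1,x_2)\big)=y_1^{\chi(w,x_1)},\qquad\widetilde{\chi}\big((l_1,w),(x_1,x_2)\big)=y_2^{\chi(w,x_2)},$$
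and extend by $\widetilde{\chi}(\alpha'\alpha,x)=\widetilde{\chi}(\alpha',\alpha x)\,\widetilde{\chi}(\alpha,x)$. This is well defined because each relation of $\Bsq$ involves only one variable. Since $\phi$ sends 2-cells to identities, $\lambda_{\nu,x}\mapsto\widetilde{\chi}(\phi\nu,x)$ defines a functor
$$\widetilde{\chi}:\coLim{n\in\cc{N}}\ff{K}_{\psi n}\longrightarrow G .$$
Its composite with the abelianization $G\to\mathbb{Z}^2$ is $(\chi\times\chi)\pi$.

The automorphisms $(\gamma,id)$ and $(id,\gamma)$ commute, so their images under $\widetilde{\chi}\sigma$ commute in $G$. Since $\pi\sigma\cong id$, these images abelianize to $(1,0)$ and $(0,1)$. But commuting elements of a free group are powers of a single element. This is a contradiction.
\end{proof}

\begin{theorem}\label{necessity}
If $\Phi$ satisfies {\rm(H)}, then every member of $\Phi$ is confluent.
\end{theorem}

\begin{proof}
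Suppose that $\cc{J}\in\Phi$ has a bad pair $(u,v)$ with domain $i$. Take $\ff{P}$ on $\cc{J}$ and $t\in\ff{P}_i$ as in \ref{semilattices}. Apply \ref{key} with $\cc{B}_1=\cc{B}_2=\cc{J}$ and $\ff{K}_{(l_1,l_2)}=\ff{P}_{l_1}$. Put $\ff{Z}=\coLim{n\in\cc{N}}\ff{K}_{\psi n}$.

The morphism $\bot\le t$ becomes an identity under $v$, and $t\le\top$ becomes an identity under $u$. By \eqref{conjugate}, $\lambda_{(i,i)}(\bot\le\top)$ is invertible in the pseudocolimit of $\ff{K}$. The functor $\sigma$ sends it to $\lambda_{n_0}(\bot\le\top)$ for some $n_0$. So $\ff{Z}$ contains a morphism $(n_0,\top)\to(n_0,\bot)$.

On the objects of $\ff{Z}$, write $(n,x)\preceq(n',x')$ if there are arrows $\nu:n\to n''$ and $\nu':n'\to n''$ with $\nu x\le\nu'x'$. This relation is reflexive. To see that it is transitive, suppose that $\nu x\le\nu'x'$ and $\nu_1x'\le\nu_2x''$. Lemma \ref{zigzag} applies to spans in $\cc{N}$, since $\cc{N}$ is a union of components of a member of $\Phi$. It gives $p,q$ with $p\nu'$ and $q\nu_1$ connected by a zigzag of 2-cells. These two arrows have the same image under $\phi$, hence also under $\psi=\varepsilon\phi$. Therefore
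$$p\nu x\le p\nu'x'=q\nu_1x'\le q\nu_2x'' .$$

The domain and codomain of each generator $\lambda_n(x\le x')$ or $\lambda_{\nu,x}^{\pm1}$ of $\ff{Z}$ are related by $\preceq$. By transitivity the same is true of every morphism of $\ff{Z}$, so $(n_0,\top)\preceq(n_0,\bot)$. Homomorphisms preserve $\top$ and $\bot$, so this gives $\top\le\bot$ in a value of $\ff{P}$, a contradiction.
\end{proof}

A closed class satisfies (H). Hence \ref{existence} and \ref{necessity} prove part (2) of the theorem in the introduction. Combining both parts, we have:

\begin{corollary}
For a small 2-category $\cc{I}$ the following are equivalent:
\begin{enumerate}
\item $\cc{I}$ is confluent;
\item $\cc{I}$ belongs to a class $\Phi$ such that, for every $\cc{C}$, $\Pro_\Phi(\cc{C})$ is the free completion of $\cc{C}$ under $\Phi$-pseudolimits;
\item $\cc{I}$ belongs to a class $\Phi$ such that $\Pro_\Phi(\cc{C})$ has $\Phi$-pseudolimits for every $\cc{C}$;
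\item $\cc{I}$ belongs to a class $\Phi$ satisfying {\rm(H)}. \qed
\end{enumerate}
\end{corollary}

Taking for $\Phi$ the class of all small 2-categories in \ref{necessity}, we obtain:

\begin{corollary}
There are a small 2-category $\cc{A}$ and an iterated pseudocolimit $\ff{H}$ of representable presheaves on $\cc{A}$ such that no arrow $\ff{LY}\to\ff{H}$ is pointwise an equivalence, for any small diagram $\ff{Y}$ in $\cc{A}$. \qed
\end{corollary}

\begin{thebibliography}{10}

\bibitem{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Mathematics 100, Springer, 1969.

\bibitem{BPS} P. Bustillo Vazquez, D. Pronk and M. Szyld, \emph{The three F's for bicategories I: Localization by fractions is exact}, arXiv:2112.00205.

\bibitem{D} M. E. Descotte, \emph{A theory of 2-pro-objects, a theory of 2-model 2-categories and the 2-model structure for 2-Pro(C)}, Ph.D. thesis, Universidad de Buenos Aires, 2015, arXiv:2010.10636.

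\bibitem{DD} M. E. Descotte and E. J. Dubuc, \emph{A theory of 2-pro-objects}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 55 (2014). Numbered references are to the version with expanded proofs, arXiv:1406.5762.

\bibitem{DDS} M. E. Descotte, E. J. Dubuc and M. Szyld, \emph{Sigma limits in 2-categories and flat pseudofunctors}, Adv. Math. 333 (2018), arXiv:1610.09429.

\bibitem{DO} I. Di Liberti and A. Osmond, \emph{Bi-accessible and bipresentable 2-categories}, arXiv:2203.07046.

\bibitem{DS} E. J. Dubuc and R. Street, \emph{A construction of 2-filtered bicolimits of categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 47 (2006), arXiv:math/0605304.

\bibitem{K} G. M. Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{R} C. Rezk, \emph{Free colimit completion in $\infty$-categories}, arXiv:2210.08582.

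\bibitem{S} I. Stubbe, \emph{`Hausdorff distance' via conical cocompletion}, arXiv:0903.2722.

\end{thebibliography}

\end{document}
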